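\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
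\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Lefschetz decompositions of Quot schemes]{Lefschetz decompositions of Quot schemes on curves and of framed quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Quot scheme of length $d$ quotients of a rank $r$ bundle on a curve has a rectangular Lefschetz decomposition of length $r$ over the symmetric product if and only if $r$ and $d$ are coprime. The existence follows from a theorem on framed moduli spaces of symmetric quivers with loops. The same theorem gives noncommutative crepant resolutions of the rings of $\SL_d$-invariants of any number of matrices and $r$ vectors, for coprime $r$ and $d$. These representations are not quasi-symmetric for $d\ge 3$. The main tool is a new family of window subcategories, whose weights minimize an energy for chip-firing on a graph.
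\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lefschetz decompositions of Quot schemes over curves}
A rectangular Lefschetz decomposition of length $m$ of a variety $X$, with respect to a line bundle $\lL$, is a semiorthogonal decomposition
\[
D^b(X)=\langle \bB,\ \bB\otimes\lL,\ \ldots,\ \bB\otimes\lL^{m-1}\rangle .
\]
Such decompositions are the input for Kuznetsov's constructions of crepant categorical resolutions \cite{Kuzres} and of Calabi--Yau categories \cite{KuzCY}, and are the simplest setting for homological projective duality \cite{KuzHPD}. Fonarev \cite{Fon} found one of length $r$ on the Grassmannian of $d$-dimensional quotients of $\CC^r$ when $\gcd(r,d)=1$.

Let $C$ be a smooth projective curve and $\eE$ a vector bundle of rank $r\ge 1$ on it. For $d\ge1$, let $\Quot_C(\eE,d)$ be the scheme of zero-dimensional quotients $\eE\twoheadrightarrow\mathcal Q$ of length $d$. Toda \cite{Toda} proved that
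\begin{equation}\label{toda}
D^b(\Quot_C(\eE,d))=\left\langle D^b(\Sym^{d_1}(C)\times\cdots\times\Sym^{d_r}(C)) : d_1+\cdots+d_r=d\right\rangle .
\end{equation}
Let $\lL$ be the line bundle with fibers $\det H^0(\mathcal Q)$. Locally over $\Sym^d(C)$, the anticanonical bundle is $\lL^r$. The group $\ZZ/r$ rotates the tuples $(d_1,\ldots,d_r)$, but tensoring with $\lL$ does not rotate the summands of (\ref{toda}). Our first result gives a decomposition which reflects this symmetry.

\begin{thm}\label{intro:quot}
If $\gcd(r,d)=1$, there are $\Sym^d(C)$-linear semiorthogonal decompositions
\begin{align*}
D^b(\Quot_C(\eE,d))&=\langle\bB,\ \bB\otimes\lL,\ \ldots,\ \bB\otimes\lL^{r-1}\rangle,\\
\bB&=\left\langle D^b(\Sym^{d_1}(C)\times\cdots\times\Sym^{d_r}(C))\right\rangle,
\end{align*}
where $\bB$ has one summand for each $\ZZ/r$-orbit of tuples with $d_1+\cdots+d_r=d$. If $\gcd(r,d)>1$, there is no $\Sym^d(C)$-linear rectangular Lefschetz decomposition of length $r$.
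\end{thm}

For arbitrary $(r,d)$, we obtain a rectangular decomposition of length $m$ for each divisor $m$ of $r$ which is prime to $d$ (Theorem~\ref{thm:quot}).

\subsection{Framed symmetric quivers}
Let $Q$ be a symmetric quiver with at least one loop at each vertex. We fix a dimension vector $d=(d_i)\neq0$ and integers $r_i\ge1$, and put $R=\sum_i r_id_i$. Let $X(d)$ be the moduli space of $Q$-representations $V$ of dimension $d$ with $r_i$ vectors in each $V_i$, which together generate $V$. For the one loop quiver it is $\Quot_{\mathbb A^1}(\oO^{\oplus r},d)$. For one vertex with several loops it is a noncommutative Hilbert or Quot scheme.

\begin{thm}\label{intro:quiver}
Let $m\ge 1$ divide all the $r_i$, and put $\hH=\bigotimes_i(\det V_i)^{r_i/m}$. Suppose that
\begin{equation}\label{cond}
R/m\ \text{ does not divide }\ \textstyle\sum_i r_id_i'\ \text{ for any dimension vector } 0<d'<d.
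\end{equation}
Then there is an explicit tautological bundle $T$ on $X(d)$ such that $\bigoplus_{j=0}^{m-1}T\otimes\hH^j$ is a tilting bundle. The subcategory $\bB$ generated by $T$ satisfies
\[
D^b(X(d))=\langle\bB,\ \bB\otimes\hH,\ \ldots,\ \bB\otimes\hH^{m-1}\rangle.
\]
\end{thm}

Condition (\ref{cond}) always holds for $m=1$. If all the $r_i$ are equal, it says that $m$ is prime to $\sum_i d_i$.

\subsection{Noncommutative crepant resolutions}
A noncommutative crepant resolution (NCCR) of a normal Gorenstein domain $A$ is an algebra $\End_A(M)$, with $M\neq 0$ finitely generated and reflexive, which has finite global dimension and is maximal Cohen--Macaulay over $A$. \v Spenko and Van den Bergh \cite{SVdB} construct NCCRs of invariant rings of quasi-symmetric representations. No comparable general construction is known without quasi-symmetry (see \cite[Section~4]{VdBICM}). Doyle \cite{Doyle} treated the cones over coprime Grassmannians, using Fonarev's theorem. We obtain NCCRs of the cones over $X(d)$ (Theorem~\ref{thm:nccr}), and in particular the following.

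\begin{thm}\label{intro:nccr}
For $g,r,d\ge1$ with $\gcd(r,d)=1$, the ring
\[
\CC\left[\End(\CC^d)^{\oplus g}\oplus(\CC^d)^{\oplus r}\right]^{\SL_d}
\]
has an NCCR given by a module of covariants.
\end{thm}

\subsection{Window subcategories from chip-firing}
The magic windows of Halpern-Leistner and Sam \cite{HLS} give tilting bundles on $X(d)$ whose weights fill a zonotope. They are used by Toda \cite{Toda}, by P\u adurariu--Toda \cite{PT}, and by Lunts--\v Spenko--Van den Bergh \cite{LSV}, who relate the weights to parking functions. For a Lefschetz decomposition we need the weights to fill a cylinder instead.

We attach to $(Q,d,r_\bullet)$ a graph with reduced Laplacian $L$, and consider the energy
\[
E(\chi)=\tfrac12\,\chi\cdot L^{-1}\chi+\psi(|\chi|)
\]
on the weight lattice. Here $|\chi|$ is the sum of the entries of $\chi$. A linear function $\psi$ gives the magic windows, and a suitable concave function gives the cylinder.

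\begin{thm}\label{intro:window}
\emph{(Theorem~\ref{thm:window})}
Let $\psi$ be admissible and generic in the sense of Definition~\ref{def:window}. Then the irreducible representations whose weights minimize $E$ under the chip-firing moves form a tilting bundle on $X(d)$.
\end{thm}

The vanishing of higher Ext groups is a local cohomology estimate, in the spirit of Van den Bergh \cite{VdBCM}. The main point is generation, which we prove by deforming $\psi$. At each wall, one face of the window is exchanged for the opposite face. We identify the pairing between the two faces with a Serre duality pairing on a framed moduli space, and its nondegeneracy carries generation across the wall.

Energy minimization for chip-firing is studied by Baker--Shokrieh \cite{BS}. The obstruction in Theorem~\ref{intro:quot} uses the divisibility criterion of Mironov \cite{Mir}, who studied symmetric Lefschetz collections on powers of a projective space. We do not determine a minimal non-rectangular Lefschetz decomposition when $\gcd(r,d)>1$, and we do not treat the sheaves of homological dimension one which are allowed in \cite{Toda}.

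\subsection{Notation and convention}
We work over $\CC$, and functors are derived. The subcategory generated by some objects is the smallest thick subcategory containing them. A representation of a group and the associated bundle on a quotient stack have the same name. For a fixed dominant chamber, $V(\chi)$ is the irreducible representation of highest weight $\chi$, and $\rho$ is half the sum of the positive roots. The fractional part of $x\in\RR$ is written $\{x\}$.

\section{Preliminary}

\subsection{Framed quiver moduli}
Let $Q$, $d$, $r_i$ be as above, and let $\dim V_i=d_i$. We set
\[
G(d)=\prod_i\GL(V_i),\quad Y=\bigoplus_{i\to j}\Hom(V_i,V_j),\quad F=\bigoplus_i\Hom(\CC^{r_i},V_i),
\]
and
\[
\mM(d)=[Y/G(d)],\quad M(d)=Y/\!\!/G(d),\quad \gG(d)=[(Y\oplus F)/G(d)].
\]
The open substack $X(d)\subset\gG(d)$ is the GIT quotient for any character $\prod_i\det_i^{s_i}$ with all $s_i>0$. It is a smooth variety, projective over $M(d)$.

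Let $N$ index a homogeneous basis of $V=\bigoplus_iV_i$, and let $i(a)$ be the vertex of $a\in N$. The weight lattice is $\ZZ^N$, with basis $e_a$ and Weyl group $W$. For $J\subset N$ and $\chi\in\RR^N$, we write
\[
e_J=\sum_{a\in J}e_a,\quad \chi(J)=\sum_{a\in J}\chi_a,\quad |\chi|=\chi(N),\quad \kappa_J=\sum_{a\in J}r_{i(a)}e_a,\quad r(J)=|\kappa_J|.
\]
Thus $r(N)=R$. Since $Q$ is symmetric, the canonical bundle of $X(d)$ is the character $-\kappa_N$. We call $J$ \emph{standard} if $e_J$ is dominant.

For $a\ne b$, let $\tilde c_{ab}$ be the number of arrows from $i(a)$ to $i(b)$, and put $c_{ab}=\tilde c_{ab}-\delta_{i(a),i(b)}$. By our assumptions, $c_{ab}=c_{ba}\ge0$. For disjoint subsets $A,B$ we put $c(A,B)=\sum_{a\in A,b\in B}c_{ab}$, and similarly for $\tilde c$. We also set
\[
\eta(J)=c(J,J^c),\qquad \sigma_J=\sum_{a\in J,\,b\notin J}c_{ab}(e_a-e_b).
\]
Let $L$ be the positive definite symmetric matrix with $Le_J=\kappa_J+\sigma_J$. It is the reduced Laplacian of the graph with $c_{ab}$ edges between $a$ and $b$, and $r_{i(a)}$ edges from $a$ to a sink. The map $\chi\mapsto\chi-Le_J$ is the firing of the set $J$.

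The complex $\RHom_{\gG(d)}(V(\chi),V(\chi'))$ is concentrated in degree zero. Linear functions on $F$ have weights $-e_a$, so
\begin{equation}\label{stackhom}
\Hom_{\gG(d)}(V(\chi),V(\chi'))=
\begin{cases}0,&|\chi'|<|\chi|,\\ \Hom_{\mM(d)}(V(\chi),V(\chi')),&|\chi'|=|\chi|.\end{cases}
\end{equation}

\subsection{Categorified Hall product}
For $I\subset N$, let $V'\subset V$ be spanned by the basis vectors outside $I$, and let $V''=V/V'$. Their dimension vectors are denoted by $d'$ and $d''$. Let $Y_I\subset Y$ and $P_I\subset G(d)$ consist of the elements preserving $V'$. We have the diagram
\[
\mM(d')\times\mM(d'')\stackrel{q_I}{\longleftarrow}[Y_I/P_I]\stackrel{p_I}{\longrightarrow}\mM(d).
\]
The morphism $p_I$ is proper, and its relative canonical bundle is the character $\sigma_I$. We write $H_I=p_{I*}q_I^*$, and denote by $V_I(\chi)$ the irreducible representations of $G(d')\times G(d'')$. The \emph{$I$-weight} of a weight $\mu$ is $\mu(I)$.

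We use two standard facts. First, let $U$ be a representation of $G(d)$ with $I$-weights at most $w$, and let $U_w$ be its part of $I$-weight $w$. If an object $\mathcal A$ on $\mM(d')\times\mM(d'')$ has $I$-weight $w$, restriction along the direct sum map gives
\begin{equation}\label{adj}
\RHom(U,H_I(\mathcal A))\cong\RHom(U_w,\mathcal A).
\end{equation}
Indeed, linear functions on the fibers of $q_I$ and on the nilradical of $P_I$ have positive $I$-weight (see \cite[Lemma~2.1]{Toda}).

Second, the Koszul resolution and the Borel--Weil--Bott theorem give the following.

\begin{prop}\label{prop:BWB}
\emph{(\cite[Proposition~3.8]{HLS})}
Let $I$ be standard and $\chi$ dominant. The cone of the natural map $V(\chi)\to H_I(V_I(\chi))$ is an iterated extension of shifts of bundles $V(\chi^\circ)$. Here $\chi^\circ+\rho$ is $W$-conjugate to $\chi+\rho-\beta$, where $\beta$ is the sum of a non-empty sub-multiset of the weights of $Y/Y_I$.
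\end{prop}

The same holds for Hall products with more than two factors.

\subsection{Polytopes}
Let $u$ be a strictly concave function on $\{0,\ldots,R\}$ with $u(0)=0$ and $u(R)=n\in\ZZ$. We define
\[
z(J)=\tfrac12\eta(J)+u(r(J)),\qquad P(u)=\{\chi\in\RR^N:|\chi|=n,\ \chi(J)\le z(J)\text{ for all }J\}.
\]
This polytope is $W$-invariant. A subset $J$ is \emph{tight} for $\chi\in P(u)$ if $\chi(J)=z(J)$. Let $\tau(\chi)$ be the set of values $r(J)$ of the tight subsets. Two subsets are \emph{nested} if one contains the other.

We have $\eta(I)+\eta(J)=\eta(I\cap J)+\eta(I\cup J)+2c(I\setminus J,J\setminus I)$. If $I$ is tight for $\chi$, then by writing $\chi(J)=\chi(I\cap J)+\chi(I\cup J)-\chi(I)$ we obtain
\begin{equation}\label{face}
\chi(J)\le z(J)-c(I\setminus J,J\setminus I),\quad\text{strictly unless $I$ and $J$ are nested.}
\end{equation}
So the tight subsets of a point form a chain, and those of a dominant point are standard. The face $P(u)^I$ on which $I$ is tight is cut out by the inequalities for the subsets nested with $I$. Hence it is the product of a polytope in $\RR^{I^c}$ and one in $\RR^I$. On this face we have $\chi_a>\chi_b$ whenever $a\in I$, $b\notin I$ and $i(a)=i(b)$.

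\begin{lem}\label{lem:hall}
Let $\chi\in P(u)$ be a dominant weight for which $I$ is tight. Then each $\chi^\circ$ in Proposition~\ref{prop:BWB} lies in $P(u)$, and $\tau(\chi^\circ)\subset\tau(\chi)\setminus\{r(I)\}$.
\end{lem}
\begin{proof}
Define $\tilde z$ and $\tilde P(u)$ using $\tilde c$ in place of $c$. For standard $J$ we have $\rho(J)=\tilde z(J)-z(J)$. So a dominant weight $\lambda$ lies in $P(u)$ if and only if $\lambda+\rho\in\tilde P(u)$, and the tight subsets are the same.

Put $y=\chi+\rho-\beta$. The weights of $Y/Y_I$ are the $e_a-e_b$ with $a\in I$ and $b\notin I$, with multiplicity $\tilde c_{ab}$. Hence
\[
y(J)\le(\chi+\rho)(J)+\tilde c(I\setminus J,J\setminus I).
\]
By (\ref{face}) for $\tilde z$, we have $y\in\tilde P(u)$. Moreover a tight subset for $y$ is nested with $I$, and so is tight for $\chi+\rho$. Finally $I$ is not tight for $y$, since $\beta(I)>0$.
\end{proof}

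Let $T(u)$ be the sum of the $V(\chi)$ over the dominant weights in $P(u)$. Let $\WW(u)\subset D^b(\mM(d))$ be generated by $T(u)$. The next lemma follows the method of \cite{SVdB}.

\begin{lem}\label{lem:gldim}
The algebra $\End_{\mM(d)}(T(u))$ has finite global dimension.
\end{lem}
\begin{proof}
The algebra is graded by polynomial degree, with semisimple degree zero part. Its graded simple modules are resolved using the Koszul complex of $0\in Y$. So it suffices to show that $\Hom(T(u),V(\chi))$ has finite projective dimension for each dominant $\chi$ with $|\chi|=n$.

Put $u_s(p)=u(p)+sp(R-p)$, and take the least $s\ge0$ with $\chi\in P(u_s)$. These values of $s$ form a discrete set. If $s=0$, the module is projective. Otherwise some $I\ne\emptyset,N$ is tight for $\chi$ in $P(u_s)$, and $\RHom(T(u),H_I(V_I(\chi)))=0$ by (\ref{adj}). We conclude by Lemma~\ref{lem:hall} for $u_s$ and induction on $(s,\sharp\tau(\chi))$.
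\end{proof}

Let $\tT_I\subset D^b(\mM(d')\times\mM(d''))$ be generated by the irreducible representations with weights in $P(u)^I$. We call these the \emph{generators} of $\tT_I$. As the face is a product, they are the representations $t'\boxtimes t''$, where $t'$ and $t''$ run independently over two finite sets.

\begin{lem}\label{lem:top}
Fix $1\le p\le R$. Let $\WW^\circ\subset\WW(u)$ be generated by the $V(\chi)$ with $p\notin\tau(\chi)$. Each $\mathcal F\in\WW(u)$ fits into a triangle
\[
\mathcal F^\circ\to\mathcal F\to\bigoplus_IH_I(\mathcal A_I),\qquad \mathcal F^\circ\in\WW^\circ,\quad\mathcal A_I\in\tT_I,
\]
where $I$ runs over the standard subsets with $r(I)=p$.
\end{lem}
\begin{proof}
Let $\mathcal A_I$ be the part of $I$-weight $z(I)$ of the restriction of $\mathcal F$ to $\mM(d')\times\mM(d'')$. By (\ref{adj}), the functor $\mathcal F\mapsto\mathcal A_I$ is left adjoint to $H_I\colon\tT_I\to\WW(u)$. The units give the second arrow. Its fiber lies in $\WW^\circ$ for $\mathcal F=V(\chi)$ by Lemma~\ref{lem:hall}, and hence for all $\mathcal F$.
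\end{proof}

\section{Window theorem for framed symmetric quivers}

\subsection{Energy minimizers}
For a function $\psi\colon\ZZ\to\RR$, we set $\alpha_p(n)=\psi(n-p)-\psi(n)$. For the energy $E(\chi)=\frac12\chi\cdot L^{-1}\chi+\psi(|\chi|)$, we put $\Delta_J^\pm(\chi)=E(\chi\mp Le_J)-E(\chi)$. With $n=|\chi|$ and $p=r(J)$, this means
\begin{equation}\label{Delta}
\begin{aligned}
\Delta_J^+(\chi)&=\tfrac12(p+\eta(J))+\alpha_p(n)-\chi(J),\\
\Delta_J^-(\chi)&=\tfrac12(p+\eta(J))-\alpha_p(n+p)+\chi(J).
\end{aligned}
\end{equation}

\begin{defi}\label{def:window}
The function $\psi$ is \emph{admissible} if there is $\varepsilon>0$ with
\begin{equation}\label{adm}
\varepsilon\le\alpha_p(n+1)-\alpha_p(n)\le1-\varepsilon\qquad(n\in\ZZ,\ 1\le p\le R).
\end{equation}
We set
\[
\BB(\psi)=\{\chi\in\ZZ^N:\Delta_J^\pm(\chi)\ge0\text{ for all }J\subset N\}.
\]
We call $\psi$ \emph{generic} if $\Delta_J^\pm(\chi)>0$ for all $\chi\in\BB(\psi)$ and $J\ne\emptyset$. The sum of the $V(\chi)$ over the dominant $\chi\in\BB(\psi)$ is denoted by $T_\psi$.
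\end{defi}

Let $\psi$ be admissible, so in particular strictly concave. The two inequalities for $J=N$ confine $n=|\chi|$ to a finite interval. For $n$ in this interval, the elements of $\BB(\psi)$ with $|\chi|=n$ are the lattice points of $P(u_n)$, where
\[
u_n(p)=\min\left\{\tfrac p2+\psi(n-p)-\psi(n),\ n+\tfrac{R-p}2+\psi(n+R-p)-\psi(n)\right\}.
\]
This function is strictly concave, with $u_n(0)=0$ and $u_n(R)=n$. So $\BB(\psi)$ is finite and contains all the weights of $T_\psi$. Note also that $\Delta_J^+(\chi)\ge z(J)-\chi(J)$.

\begin{lem}\label{lem:fire}
If $\chi\in\BB(\psi)$ and $\Delta_I^+(\chi)=0$, then $\chi-Le_I\in\BB(\psi)$ and $\Delta^-_I(\chi-Le_I)=0$.
\end{lem}
\begin{proof}
The last equality is clear. Put $n=|\chi|$ and $f(x)=E(\chi-Lx)-E(\chi)$, so that $f(\pm e_J)\ge0$ and $f(e_I)=0$. We have to show $f(e_I\pm e_J)\ge0$. For disjoint $A$ and $B$,
\[
f(e_A-e_B)-f(e_A)-f(-e_B)=c(A,B)+\alpha_{r(A)}(n+r(B))-\alpha_{r(A)}(n).
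\]
For $B\subset A$,
\[
f(e_A+e_B)-f(e_A)-f(e_B)=r(B)+c(B,A^c)+\alpha_{r(A)}(n-r(B))-\alpha_{r(A)}(n).
\]
Both are non-negative by (\ref{adm}). Apply the first to $(I\setminus J,J\setminus I)$ and the second to $(I\cup J,I\cap J)$.
\end{proof}

\begin{lem}\label{lem:key}
Let $\chi,\chi'\in\ZZ^N$, $\mu=\chi'-\chi$ and $J\ne\emptyset$. Suppose that for some integer $k$ we have $\Delta_J^+(\chi)\ge k$, $\Delta_J^-(\chi')\ge0$, and
\[
\mu(J)\le-r(J)-\eta(J)+k,\qquad\mu(J^c)\ge\eta(J)-k.
\]
Then $\Delta_J^+(\chi)=k$ and $\Delta_J^-(\chi')=0$. Here (\ref{adm}) is needed only for $p=r(J)$.
\end{lem}
\begin{proof}
Put $p=r(J)$ and $n=|\chi|$. The integers $x=-\mu(J)-p-\eta(J)+k$ and $y=\mu(J^c)-\eta(J)+k$ are non-negative, and $|\chi'|+p=n+y-x$. By (\ref{Delta}),
\[
(\Delta_J^+(\chi)-k)+\Delta_J^-(\chi')=-x-\bigl(\alpha_p(n+y-x)-\alpha_p(n)\bigr).
\]
The right hand side is non-positive by (\ref{adm}).
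\end{proof}

\subsection{Cohomology of tautological bundles}
For $I\subset N$, let
\[
X_I\subset X_I^\flat\subset[(Y_I\oplus F)/P_I]
\]
be the open substacks where the framing generates $V$ and $V''$, respectively. Thus $X_I\to X(d)$ is the base change of $p_I$, and there is a morphism $X_I^\flat\to\mM(d')\times X(d'')$. We set
\[
\eta_I(J)=\eta(J)-c(J\cap I,\ J^c\cap I^c).
\]
A subset $J\subset N$ is an \emph{$I$-obstruction} for a weight $\nu$ if
\[
\nu(J)\le-r(J)-\eta_I(J),\qquad\nu(J^c)\ge\eta_I(J).
\]
An obstruction for a representation is an obstruction for one of its weights. Note that $\eta_N=\eta$.

\begin{lem}\label{lem:coh}
\emph{(i)} Let $U$ be a representation of $G(d)$. If $\RG(\gG(d),U)\neq0$, then $\emptyset$ is an $N$-obstruction for $U$. The map $\RG(\gG(d),U)\to\RG(X(d),U)$ is an isomorphism unless $U$ has an $N$-obstruction $J\ne\emptyset$.

\emph{(ii)} Let $U$ be a representation of $P_I$. If $\RG(X_I^\flat,U)\ne0$, then $U$ has an $I$-obstruction $J\subset I$. The map $\RG(X_I^\flat,U)\to\RG(X_I,U)$ is an isomorphism unless $U$ has an $I$-obstruction $J\not\subset I$.

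\emph{(iii)} If $U$ is a representation of $G(d')\times G(d'')$ whose weights satisfy $\nu(I^c)=0$, then pull-back gives $\RG(\mM(d')\times X(d''),U)\cong\RG(X_I^\flat,U)$.
\end{lem}
\begin{proof}
(i) The first assertion follows from (\ref{stackhom}). We prove the second by induction on $\sharp N$. Stratify $\gG(d)\setminus X(d)$ by the dimension vector $d-e$ of the subrepresentation $V^0$ generated by the framing. On one stratum, take $V^0$ to be spanned by the basis vectors outside a subset $K\neq\emptyset$.

The stratum is smooth, and is a vector bundle stack over $X(d-e)\times\mM(e)$. Its normal bundle $\mathcal N$ consists of the arrows from $V^0$ to $V/V^0$ and the framings of $V/V^0$, modulo $\bigoplus_i\Hom(V^0_i,V_i/V^0_i)$. So $\det\mathcal N$ is the character $Le_K$. The local cohomology of $U$ along the stratum has an exhaustive filtration with pieces $U\otimes\det\mathcal N\otimes\Sym^j\mathcal N$, up to shift.

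Resolve $\Sym^j\mathcal N$ by a Koszul complex, and push forward to $X(d-e)$, computing the cohomology of the unipotent radical by the Chevalley--Eilenberg complex. If the local cohomology is non-zero, we find a representation $U'$ of $G(d-e)$ with $\RG(X(d-e),U')\ne0$, each of whose weights has the form
\[
\nu'=\nu+Le_K+\zeta,\qquad\nu'|_K=0.
\]
Here $\nu$ is a weight of $U$, and $\zeta$ is a sum of vectors $e_a$ and $e_a-e_b$ with $a\in K$.

By induction, some such $\nu'$ has an obstruction $J'\subset K^c$, possibly empty. Put $J=K\cup J'$. Then $\zeta(J)\ge0\ge\zeta(J^c)$, so
\begin{equation}\label{step}
\nu(J)\le\nu'(J')-r(K)-c(K,J^c),\qquad\nu(J^c)\ge\nu'(J^c)+c(K,J^c).
\end{equation}
Since $\eta(J)=c(K,J^c)+c(J',J^c)$, the subset $J$ is an obstruction for $\nu$.

(ii), (iii) Push $U$ forward from $X_I^\flat$ to $X(d'')$ in the same way. We obtain representations with weights $\nu''=\nu+\zeta$, where $\nu''|_{I^c}=0$ and $\zeta$ is a sum of vectors $-e_b$ and $e_a-e_b$ with $b\notin I$. The vectors coming from the fibers of $X_I^\flat\to\mM(d')\times X(d'')$ have negative sum over $I^c$. This proves (iii).

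If $\RG(X_I^\flat,U)\ne0$, then by (i) some $\nu''$ has an obstruction $J\subset I$ on $X(d'')$. We have $\nu(J)\le\nu''(J)$, $\nu(J^c)\ge\nu''(I\setminus J)$ and $\eta_I(J)=c(J,I\setminus J)$. So $J$ is an $I$-obstruction for $\nu$.

For the remaining assertion, stratify $X_I^\flat\setminus X_I$ as in (i) and use induction on $\sharp I^c$. Now $V^0$ surjects onto $V''$, so we may take $K\subset I^c$. As $V'$ surjects onto $V/V^0$, the normal bundle has the same description as before. The stratum is a vector bundle stack over the product of $\mM(e)$ with the space $X_I$ formed for $V^0$. Hence (\ref{step}) holds again. Finally, $\eta_I(J)$ is the sum of $c(K,J^c)$ and the number $\eta_I(J')$ formed in $K^c$.
\end{proof}

\begin{prop}\label{prop:ff}
If $\psi$ is admissible and generic, then $\RHom_{X(d)}(T_\psi,T_\psi)=\End_{\gG(d)}(T_\psi)$. Moreover $T_\psi$ generates an admissible subcategory of $D^b(X(d))$.
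\end{prop}
\begin{proof}
By Lemma~\ref{lem:key} with $k=0$, no weight of $T_\psi^\vee\otimes T_\psi$ has a non-empty $N$-obstruction. So the equality follows from Lemma~\ref{lem:coh}~(i).

By (\ref{stackhom}), the endomorphism algebra is block triangular with diagonal blocks $\End_{\mM(d)}(T(u_n))$. It has finite global dimension by Lemma~\ref{lem:gldim}. As $X(d)$ is smooth and projective over $M(d)$, the complexes $\RHom(T_\psi,\mathcal F)$ and $\RHom(\mathcal F,T_\psi)$ are perfect over this algebra for every $\mathcal F\in D^b(X(d))$. They give both adjoints of the inclusion.
\end{proof}

\subsection{The pairing between opposite faces}\label{subsec:wall}
In this subsection $\psi$ is admissible and \emph{lies on a single wall} $(p_0,n_0)$. By this we mean that, for $\chi\in\BB(\psi)$ and $J\ne\emptyset$,
\begin{align*}
\Delta_J^+(\chi)=0&\ \Longrightarrow\ r(J)=p_0,\ |\chi|=n_0,\\
\Delta_J^-(\chi)=0&\ \Longrightarrow\ r(J)=p_0,\ |\chi|=n_0-p_0.
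\end{align*}
We write $\BB(\psi)=\BB^0\sqcup\BB^+\sqcup\BB^-$, where $\BB^\pm$ consists of the weights on which some $\Delta_J^\pm$ with $J\neq\emptyset$ vanishes.

Assume $\BB^+\ne\emptyset$, and let $I$ be standard with $r(I)=p_0$. The face $P(u_{n_0})^I$ is then given by $\Delta_I^+=0$. Let $t$ be a generator of the corresponding category $\tT_I$, and let $t^-$ be its twist by the character $-Le_I$. By Lemma~\ref{lem:fire}, the weights of $t^-$ lie in $\BB^-$ and minimize the $I$-weight on $P(u_{n_0-p_0})$.

Let $U_t$ be the irreducible representation of $G(d)$ having the highest weight of $t^-$ as an extremal weight. Its weights lie in $\BB^0\cup\BB^-$, and its part of minimal $I$-weight is the $P_I$-submodule $t^-$. Let $\omega$ denote the canonical bundle of $X(d'')$.

\begin{prop}\label{prop:pair}
For $\mathcal A\in\tT_I$, we have up to shift
\[
\RHom_{X(d)}(H_I(\mathcal A),U_t)\cong\RHom_{\mM(d')\times X(d'')}(\mathcal A,t\otimes\omega).
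\]
\end{prop}
\begin{proof}
By duality for $p_I$, the left hand side is a shift of $\RG(X_I,\mathcal A^\vee\otimes U_t\otimes\sigma_I)$. Since $\sigma_I-Le_I=-\kappa_I$, we have $t^-\otimes\sigma_I=t\otimes\omega$. We obtain maps, natural in $\mathcal A$,
\begin{align*}
\RHom(\mathcal A,t\otimes\omega)&\to\RG(X_I^\flat,\mathcal A^\vee\otimes t^-\otimes\sigma_I)\\
&\to\RG(X_I^\flat,\mathcal A^\vee\otimes U_t\otimes\sigma_I)\to\RG(X_I,\mathcal A^\vee\otimes U_t\otimes\sigma_I).
\end{align*}
It suffices to show that they are isomorphisms when $\mathcal A$ is a generator. The first one is an isomorphism by Lemma~\ref{lem:coh}~(iii).

Let $\chi$ and $\chi'$ be weights of $\mathcal A$ and $U_t$, and let $J$ be an $I$-obstruction for $\nu=\chi'-\chi+\sigma_I$. As $|\nu|=-p_0<0$, we have $J\ne\emptyset$. Put $k=c(I\setminus J,J\setminus I)$. Then
\[
\sigma_I(J)=c(J\cap I,J^c\cap I^c)-k,\qquad\text{so}\qquad\eta_I(J)+\sigma_I(J)=\eta(J)-k.
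\]
Also $\Delta_J^+(\chi)\ge k$ by (\ref{face}). Hence Lemma~\ref{lem:key} applies, and gives $\Delta_J^+(\chi)=k$ and $\Delta_J^-(\chi')=0$. By the strictness in (\ref{face}), the subsets $I$ and $J$ are nested, so $k=0$. Then $r(J)=p_0$, which forces $J=I$. Therefore $\chi'$ is a weight of $t^-$.

Thus there is no obstruction $J\not\subset I$, and $\mathcal A^\vee\otimes(U_t/t^-)\otimes\sigma_I$ has no obstruction at all. The other two maps are isomorphisms by Lemma~\ref{lem:coh}~(ii).
\end{proof}

\begin{prop}\label{prop:nondeg}
If $\mathcal A\in\tT_I$ satisfies $\RHom_{X(d)}(H_I(\mathcal A),U_t)=0$ for all generators $t$, then $\mathcal A=0$.
\end{prop}
\begin{proof}
Write the generators as $t'\boxtimes t''$, and let $\tT''\subset D^b(\mM(d''))$ be generated by the $t''$. We first show that the pull-back $\tT''\to D^b(X(d''))$ is fully faithful. Let $\chi,\chi'$ be weights on the face, and let $\emptyset\ne J\subset I$. Put $p=r(J)$ and $p'=r(I\setminus J)$. The relations $\Delta_J^+(\chi)\ge0$, $\Delta^+_{I\setminus J}(\chi')\ge0$ and $\Delta_I^+(\chi')=0$ give
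\[
(\chi-\chi')(J)\le c(J,I\setminus J)+\alpha_{p'}(n_0)-\alpha_{p'}(n_0-p)<c(J,I\setminus J)+p.
\]
So $J$ is not an obstruction for $(\chi'-\chi)|_I$ on $X(d'')$. The claim follows from Lemma~\ref{lem:coh}~(i) and (\ref{stackhom}).

For each $t''$, consider the functor on $D_{\mathrm{qc}}(\mM(d'))$
\[
\mathcal K\mapsto\RG\bigl(\mM(d')\times X(d''),\ \mathcal A^\vee\otimes(\mathcal K\boxtimes(t''\otimes\omega))\bigr).
\]
It commutes with direct sums, and it kills each $t'$ by Proposition~\ref{prop:pair}. Since $\mathcal A\in\tT_I$, the K\"unneth formula shows that it also kills the right orthogonal of the $t'$. The $t'$ are compact, so the functor is zero.

Suppose that $\mathcal A\ne0$. Its support contains a closed point $(x',x'')$, and the stabilizer of $x'$ is reductive. So we can take for $\mathcal K$ a representation of this stabilizer, supported at $x'$, such that the push-forward of $\mathcal A^\vee\otimes\mathcal K$ to $\mM(d'')$ is non-zero. This push-forward is the dual of an object $\mathcal A''\in\tT''$, and $\RHom_{X(d'')}(\mathcal A'',t''\otimes\omega)=0$ for all $t''$. Hence
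\[
\RHom_{X(d'')}(\mathcal A'',\mathcal A''\otimes\omega)=0.
\]
Grothendieck duality for $X(d'')\to M(d'')$ gives $\RHom_{X(d'')}(\mathcal A'',\mathcal A'')=0$. This contradicts the full faithfulness proved above.
\end{proof}

\subsection{Wall-crossing of window subcategories}
We say that a set of weights \emph{generates} if the bundles $V(\chi)$, for its dominant elements $\chi$, generate $D^b(X(d))$.

\begin{prop}\label{prop:cross}
Let $\psi$ be admissible and lie on a single wall. Then $\BB^0\cup\BB^+$ generates if and only if $\BB^0\cup\BB^-$ generates.
\end{prop}
\begin{proof}
These two sets are $\BB(\psi')$ for the small generic perturbations $\psi'$ of $\psi$ which increase and decrease $\alpha_{p_0}(n_0)$. So Proposition~\ref{prop:ff} applies to both. Replacing $\psi(n)$ by $\psi(-n)$ preserves admissibility, replaces weights by their negatives, and exchanges $\Delta^+$ with $\Delta^-$. Since dualizing preserves generation, it suffices to prove the ``only if'' part. We may assume $\BB^+\ne\emptyset$.

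Let $\mathcal F\in D^b(X(d))$ be left orthogonal to the bundles of $\BB^0\cup\BB^-$. By the admissibility in Proposition~\ref{prop:ff}, it is enough to show that $\mathcal F=0$. Suppose otherwise. By assumption and (\ref{stackhom}), we have
\[
D^b(X(d))=\langle\ldots,\WW_n,\WW_{n+1},\ldots\rangle,
\]
where $\WW_n$ is generated by the $V(\chi)$ with $\chi\in\BB^0\cup\BB^+$ and $|\chi|=n$. Let $\mathcal F_n$ be the non-zero component of $\mathcal F$ with the least $n$, so that there is a triangle $\mathcal F_{>n}\to\mathcal F\to\mathcal F_n$.

The object $\mathcal F_n$ is left orthogonal to the $V(\chi)$ with $\chi\in\BB^0$ and $|\chi|=n$. So it is not generated by them, and hence $n=n_0$. We identify $\WW_{n_0}$ with $\WW(u_{n_0})$, and apply Lemma~\ref{lem:top} to $\mathcal F_{n_0}$ with $p=p_0$. At least one of the objects $\mathcal A_I$ is non-zero.

The objects $\mathcal F_{>n_0}$ and $\mathcal F_{n_0}^\circ$ are generated by bundles of $\BB^0$ with $|\chi|\ge n_0$. By Proposition~\ref{prop:ff} for $\BB^0\cup\BB^-$ and (\ref{stackhom}), they are left orthogonal to every $U_t$. So is $\mathcal F$. Therefore $\RHom(H_I(\mathcal A_I),U_t)=0$ for all $I$ and $t$, which contradicts Proposition~\ref{prop:nondeg}.
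\end{proof}

\begin{thm}\label{thm:window}
If $\psi$ is admissible and generic, then $T_\psi$ is a tilting bundle on $X(d)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:ff}, only generation remains. We first take $\psi_0(n)=-\delta n$ with $\delta$ irrational. The finite set $\BB(\psi_0)$ is given by
\[
|\chi(J)-\delta r(J)|<\tfrac12(r(J)+\eta(J))\qquad(J\ne\emptyset).
\]
Let $\Sigma$ be the sum of the segments $[0,\beta]$ over the weights $\beta$ of the symmetric representation $Y\oplus F\oplus F^\vee$. Its facets have normals $\pm e_J$. So the determinant character is parallel to no facet, and no $\chi+\rho$ lies on the boundary of $\frac12\Sigma+\delta\kappa_N$. The GIT quotient for the determinant is a vector bundle over $X(d)$.

By the magic window theorem \cite[Theorem~3.2]{HLS}, the derived category of this quotient is generated by the $V(\chi)$ with $\chi+\rho\in\frac12\Sigma+\delta\kappa_N$. These $\chi$ lie in $\BB(\psi_0)$. Restricting to the zero section, as in \cite[Proposition~3.6]{Toda}, we see that $\BB(\psi_0)$ generates.

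The function $\psi_s=(1-s)\psi_0+s\psi$ is admissible for $0<s\le1$. For small $s_0>0$, all the inequalities for $\psi_{s_0}$ with $J\neq\emptyset$ hold strictly on $\BB(\psi_0)$. So $\BB(\psi_{s_0})$ generates, and this persists under small perturbations.

For $s\in[s_0,1]$ the sets $\BB(\psi_s)$ are uniformly bounded, so only finitely many values of the functions $\psi_s$ matter. In the space of these values, an expression (\ref{Delta}) can vanish only where $\alpha_p(n)\in\frac12\ZZ$ for the corresponding $(p,n)$. These loci form a locally finite family of hyperplanes, and different pairs $(p,n)$ give different hyperplanes. After a small perturbation, which does not change $\BB(\psi)$, the path meets them finitely many times and one at a time. The theorem now follows from Proposition~\ref{prop:cross}.
\end{proof}

\section{Lefschetz decompositions}

\subsection{Framed symmetric quivers}
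Let $m$ satisfy the assumptions of Theorem~\ref{intro:quiver}, and put $h=R/m$. Let $\BB_\infty$ be the set of $\chi\in\ZZ^N$ such that, for each $J\ne\emptyset,N$,
\begin{equation}\label{cyl}
\chi(J)-\frac{r(J)}R|\chi|\le\frac{\eta(J)}2+\frac{r(J)r(J^c)}{2R},
\end{equation}
with equality allowed only if $\{(|\chi|-r(J))/h\}>\{|\chi|/h\}$. This set contains $0$. It is invariant under translation by the weight $\kappa_N/m$ of $\hH$, which increases $|\chi|$ by $h$. We define
\[
T=\bigoplus_{\chi\in\BB_\infty\text{ dominant},\ 0\le|\chi|<h}V(\chi).
\]

\begin{proof}[Proof of Theorem~\ref{intro:quiver}]
For $0<\varepsilon_2\ll\varepsilon_1\ll1$ and $\delta=(R-1)/2$, we take
\begin{equation}\label{psi}
\psi(n)=-\frac{n^2}{2R}+\varepsilon_1\left\{\frac nh\right\}+\varepsilon_2(n-\delta)^2.
\end{equation}
Then
\[
\alpha_p(n)=\frac pR\left(n-\frac p2\right)+\varepsilon_1\left(\left\{\frac{n-p}h\right\}-\left\{\frac nh\right\}\right)-2\varepsilon_2p\left(n-\delta-\frac p2\right).
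\]
For $p<R$, the increments of $\alpha_p$ are close to $p/R$. For $p=R$, the middle term vanishes and they equal $1-2\varepsilon_2R$. So $\psi$ is admissible. The inequalities for $J=N$ read $-\frac12\le|\chi|\le R-\frac12$.

Let $J\ne\emptyset,N$, and set $\varepsilon_2=0$ for the moment. Then $E$ is invariant under translation by $Le_N=\kappa_N$, so $\Delta^-_{J^c}=\Delta_J^+$. The number $\Delta_J^+(\chi)$ is the right hand side of (\ref{cyl}) minus its left hand side, plus
\[
\varepsilon_1\bigl(\{(|\chi|-r(J))/h\}-\{|\chi|/h\}\bigr).
\]
The first part lies in $\frac1{2R}\ZZ$, and the second is non-zero by (\ref{cond}). So the numbers $\Delta^+_J(\chi)$ are bounded away from zero, and they are all positive exactly when $\chi\in\BB_\infty$.

Hence for small $\varepsilon_2>0$ the function $\psi$ is generic, and
\[
\BB(\psi)=\{\chi\in\BB_\infty:0\le|\chi|<R\},\qquad T_\psi=\bigoplus_{j=0}^{m-1}T\otimes\hH^j.
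\]
This bundle is tilting by Theorem~\ref{thm:window}. The semiorthogonality follows from Proposition~\ref{prop:ff} and (\ref{stackhom}).
\end{proof}

For $\varepsilon_2=0$, the estimate (\ref{adm}) still holds for $p<R$. So by Lemma~\ref{lem:key}, a difference of two elements of $\BB_\infty$ has no $N$-obstruction $J\ne\emptyset,N$. Lemma~\ref{lem:coh}~(i) then gives, for dominant $\chi,\chi'\in\BB_\infty$,
\begin{equation}\label{helix}
\RHom_{X(d)}(V(\chi),V(\chi'))=\Hom_{\gG(d)}(V(\chi),V(\chi'))\quad\text{if }|\chi'|-|\chi|>-R.
\end{equation}

\subsection{Noncommutative crepant resolutions}
Let $G'\subset G(d)$ be the kernel of the character $\hH$. We set
\[
A=\CC[Y\oplus F]^{G'},\qquad M_T=(T\otimes\CC[Y\oplus F])^{G'}.
\]

\begin{thm}\label{thm:nccr}
Suppose that (\ref{cond}) holds and that $\dim X(d)>\dim M(d)$. Then $A$ is Gorenstein, and $\End_A(M_T)$ is an NCCR of $A$.
\end{thm}
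\begin{proof}
Write $X=X(d)$ and $\Lambda=(\End(T)\otimes\CC[Y\oplus F])^{G'}$. By (\ref{stackhom}) and (\ref{helix}),
\[
A=\bigoplus_{j\ge0}H^0(X,\hH^j),\qquad\Lambda=\bigoplus_{j\ge0}\Hom_X(T,T\otimes\hH^j).
\]
Let $Z$ be the total space of $\omega_X=\hH^{-m}$. It is smooth with trivial canonical bundle. It is projective and birational over $\Spec A_0$, where $A_0$ is the $m$-th Veronese subring of $A$.

By Theorem~\ref{intro:quiver} and (\ref{helix}), the pull-back of $T_\psi$ to $Z$ is a tilting bundle. Its endomorphism algebra $\Gamma$ therefore has finite global dimension. By Grothendieck duality, $\Gamma$ is maximal Cohen--Macaulay over $A_0$. Explicitly, $\Gamma$ is the $m\times m$ matrix algebra whose $(i,j)$ entry is the part of $\Lambda$ in degrees congruent to $j-i$ modulo $m$.

So $\Gamma\cong\Lambda^{\oplus m}$ over $A_0$, and $\Lambda$ is maximal Cohen--Macaulay over $A$. Moreover $\Gamma$-modules are the same as $\ZZ/m$-graded $\Lambda$-modules. In characteristic zero, every $\Lambda$-module is a summand of one which admits such a grading. Hence $\Lambda$ has finite global dimension.

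The ring $A$ is normal, and is Cohen--Macaulay by the Hochster--Roberts theorem. The vertex locus $M(d)\subset\Spec A$ has codimension at least two. Its complement is the $\CC^*$-torsor over $X$ defined by $\hH$. There the canonical bundle is trivial, so $A$ is Gorenstein. As $\oO$ is a summand of $T$, the module $M_T$ is a summand of $\Lambda$, and is reflexive. The map $\Lambda\to\End_A(M_T)$ of reflexive modules is an isomorphism on the torsor, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:nccr}]
Take the quiver with one vertex and $g$ loops, and $m=r$. Then $G'=\SL_d$, and (\ref{cond}) holds. The dimension inequality fails only if $r=1$ and either $g=1$ or $d=1$. In those cases $X(d)=M(d)$ is an affine space, and $A$ is a polynomial ring.
\end{proof}

\subsection{Quot schemes over curves}
For the one loop quiver we have $N=\{1,\ldots,d\}$, $c_{ab}=0$ and $L=r\cdot\mathrm{id}$. For $\sharp J=k$, the inequality (\ref{cyl}) becomes
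\[
\chi(J)-\frac kd|\chi|\le\frac{rk(d-k)}{2d}.
\]
Let $\chi$ be a dominant weight whose distinct entries $s_1<\cdots<s_l$ have multiplicities $k_1,\ldots,k_l$. Let $\mM_C(k)$ be the stack of length $k$ sheaves on $C$. Following \cite{Toda}, we define the $\Sym^d(C)$-linear functor
\[
\Phi_\chi\colon D^b(\Sym^{k_1}(C)\times\cdots\times\Sym^{k_l}(C))\to D^b(\Quot_C(\eE,d)).
\]
It pulls back to $\prod_j\mM_C(k_j)$, tensors with $\boxtimes_j\lL^{s_j}$, takes the Hall product to $\mM_C(d)$, and pulls back to the Quot scheme. In the Hall product, the first factor is the subsheaf.

\begin{thm}\label{thm:quot}
Let $m$ be a divisor of $r$ prime to $d$. The functors $\Phi_\chi$, for dominant $\chi\in\BB_\infty$ with $0\le|\chi|<rd/m$, are fully faithful with semiorthogonal images. The subcategory $\bB$ which they generate satisfies
\[
D^b(\Quot_C(\eE,d))=\langle\bB,\ \bB\otimes\lL^{r/m},\ \ldots,\ \bB\otimes\lL^{(m-1)r/m}\rangle.
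\]
The summands of $\bB$ are the categories $D^b(\prod_i\Sym^{d_i}(C))$, one for each orbit of the subgroup $\ZZ/m\subset\ZZ/r$ on the tuples with $d_1+\cdots+d_r=d$.
\end{thm}
\begin{proof}
Let $\psi$ be as in (\ref{psi}). We have $\Phi_\chi\otimes\lL\cong\Phi_{\chi+e_N}$. So for the first two assertions, we must show that the $\Phi_\chi$ for dominant $\chi\in\BB(\psi)$ give a semiorthogonal decomposition, in an order refining that of $|\chi|$.

These functors and their adjoints commute with flat base change over $\Sym^d(C)$, so the question is \'etale local there. Near the support of a given divisor, trivialize $\eE$ and choose an \'etale map to $\mathbb A^1$ which is injective on the support. Near the divisor, push-forward identifies the Quot scheme and the Hall diagrams with \'etale base changes of those for $\mathbb A^1$. So we may work with $X(d)$ for the one loop quiver.

By \cite[Lemma~3.3 and Theorem~3.12]{Toda}, applied with no framing arrows and twisted by a power of $\det$, the functors to $D^b(\mM(d))$ underlying the $\Phi_\chi$ are fully faithful. Their images are semiorthogonal in a lexicographic order.

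By Proposition~\ref{prop:BWB}, the image of $\oO$ is an extension of $V(\chi)$ and shifts of bundles $V(\chi^\circ)$. Here $\chi^\circ+\rho$ is conjugate to $\chi+\rho-\beta$, and $\beta$ is a non-empty sum of distinct roots which pair positively with $\chi$. As $\rho-\beta$ is a weight of $V(\rho)$, the point $\chi+\rho-\beta$ lies in the convex hull of $W(\chi+\rho)$. If it were a vertex $w(\chi+\rho)$, then $w\chi=\chi$ and $w\rho=\rho-\beta$, contradicting $\chi\cdot\beta>0$. So $\chi^\circ<\chi$ in the dominance order.

By induction, the images for the dominant $\chi\in P(u_n)$ generate exactly $\WW(u_n)$. By Theorem~\ref{thm:window}, Proposition~\ref{prop:ff} and (\ref{stackhom}), the categories $\WW(u_n)$ form a semiorthogonal decomposition of $D^b(X(d))$. This proves the first two assertions.

The energy $E$ for (\ref{psi}) tends to infinity on $\ZZ^d$. So it attains a minimum on each coset of $r\ZZ^d$, and $\BB(\psi)\to(\ZZ/r)^d$ is surjective. The fiber of the Quot scheme over a reduced divisor is $(\mathbb P^{r-1})^d$. Restricting the decomposition to it gives a full exceptional collection of length $\sharp\BB(\psi)$, so $\sharp\BB(\psi)=r^d$. Hence $\BB(\psi)\to(\ZZ/r)^d$ is an $\mathfrak S_d$-equivariant bijection.

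Thus the dominant $\chi\in\BB(\psi)$ correspond to the tuples $(d_1,\ldots,d_r)$, with the $k_j$ being the non-zero $d_i$. Adding $e_N$ to $\chi$ rotates the tuple. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:quot}]
The existence is the case $m=r$ of Theorem~\ref{thm:quot}. Conversely, suppose that there is a linear rectangular decomposition of length $r$. We restrict it to the geometric generic fiber $(\mathbb P^{r-1})^d$ over $\Sym^d(C)$. The Galois group acts on the Grothendieck group $(\ZZ^r)^{\otimes d}$ through $\mathfrak S_d$, permuting the factors. This representation is a sum of $r$ isomorphic ones, so its class in the representation ring of $\mathfrak S_d$ is divisible by $r$.

The Young permutation modules form a $\ZZ$-basis of this ring. If a prime $p$ divides $r$ and $d$, the module for the partition $(d/p,\ldots,d/p)$ has coefficient $\binom rp$. But $\frac1r\binom rp=\frac1p\binom{r-1}{p-1}$ is not an integer, since $\binom{r-1}{p-1}\equiv1\pmod p$.
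\end{proof}

\begin{exam}
For $(r,d)=(3,2)$, the weights of $\bB$ are $(0,0)$ and $(0,1)$. So
\[
\bB=\langle D^b(\Sym^2(C)),\ D^b(C\times C)\rangle.
\]
For $(r,d)=(2,3)$, both $(0,0,1)$ and $(0,1,1)$ give an equality in (\ref{cyl}), and only the first belongs to $\BB_\infty$. So
\[
\bB=\langle D^b(\Sym^3(C)),\ D^b(\Sym^2(C)\times C)\rangle.
\]
\end{exam}

\end{document}
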